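\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\End}{\textnormal{End}}
\newcommand{\Tr}{\textnormal{Tr}}

\title{Generalised ovoids of PG($4n-1,q$) whose triples are in perspective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\OO$ be a generalised ovoid, or egg, of PG($4n-1,q$). Three elements of $\OO$ span a $(3n-1)$-space, in which their tangent spaces determine a second triple of $(n-1)$-spaces. Thas \cite{thas2026} recently asked whether $q$ must be odd and $\OO$ classical if these two triples always form triangles in perspective. We show that the answer is yes, for all $n$ and $q$, and that it suffices to consider the triples containing one of two fixed elements. For a single fixed element, the same condition characterises the good eggs in odd characteristic together with their translation duals. We also treat the case in which the second triple collapses to one subspace, which forces $q$ to be even.
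\end{abstract}

\section{Preliminaries}

Fix a prime power $q$ and an integer $n\geqslant1$, and write $K=\FF_{q^n}$. We identify the subspaces of PG($4n-1,q$) with those of the underlying vector space $V$. A \emph{$k$-space} has projective dimension $k$. Unless another field is named, the words \emph{dimension} and \emph{linear} refer to vector spaces over $\FF_q$.

\begin{definition}
A \emph{generalised ovoid}, or \emph{egg}, of PG($4n-1,q$) is a set $\OO$ of $q^{2n}+1$ $(n-1)$-spaces such that
\begin{itemize}
\item any three elements of $\OO$ span a $(3n-1)$-space,
\item each $\xi\in\OO$ lies in a $(3n-1)$-space that is disjoint from all other elements of $\OO$.
\end{itemize}
The latter space is unique and is called the \emph{tangent space} at $\xi$. The tangent space at an element $\xi_i$ will always be denoted by $\tau_i$.
\end{definition}

\begin{definition}
An egg $\OO$ is \emph{elementary} if $V$ can be given the structure of a $K$-vector space in which all elements of $\OO$ are $K$-subspaces. These then form an ovoid of PG($3,q^n$). If this ovoid is an elliptic quadric, $\OO$ is \emph{classical}. An egg is \emph{good at} $\xi\in\OO$ if every space spanned by $\xi$ and two other elements of $\OO$ contains exactly $q^n+1$ elements of $\OO$.
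\end{definition}

A \emph{triple} is a set of three distinct elements of an egg.

\begin{definition}\label{DefPerspective}
Let $\{\xi_1,\xi_2,\xi_3\}$ be a triple with span $\Theta$, and put
\[
\eta_1=\tau_2\cap\tau_3\cap\Theta,\qquad\eta_2=\tau_1\cap\tau_3\cap\Theta,\qquad\eta_3=\tau_1\cap\tau_2\cap\Theta.
\]
These are $(n-1)$-spaces (see the proof of Lemma \ref{Criterion}). We say that the triple
\begin{itemize}
\item is \emph{in perspective} if $\eta_1,\eta_2,\eta_3$ are pairwise disjoint and the spaces $\langle\xi_1,\eta_1\rangle$, $\langle\xi_2,\eta_2\rangle$, $\langle\xi_3,\eta_3\rangle$ have an $(n-1)$-space in common,
\item \emph{has a nucleus} if $\eta_1=\eta_2=\eta_3$.
\end{itemize}
\end{definition}

\section{Known results}

\subsection{Results on eggs}

Eggs are equivalent to translation generalised quadrangles of order $(q^n,q^{2n})$, the classical egg giving the quadrangle $Q(5,q^n)$. Every egg comes with a second one.

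\begin{theorem}[{\cite[Section 8.7]{paynethas}}]\label{TranslationDual}
The tangent spaces of an egg $\OO$ form an egg $\OO^*$ in the dual space, whose tangent spaces are the elements of $\OO$. In particular, any three tangent spaces of $\OO$ meet in an $(n-1)$-space.
\end{theorem}

The egg $\OO^*$ is the \emph{translation dual} of $\OO$. For odd $q$, non-elementary eggs arise from semifield flocks. Thas \cite{thas1999} showed that every good egg in odd characteristic is the translation dual of an egg of this kind, and Lavrauw and Penttila \cite{lavrauwpenttila} turned this into coordinates.

\begin{theorem}[\cite{thas1999,lavrauwpenttila}, see also \cite{lavrauw}]\label{GoodEggs}
Let $q$ be odd and let $\OO$ be good at $\xi$. Then there are a linear identification $V=K\times K^2\times K$ and a linear map $\Phi\colon K^3\to K$ such that $\xi=\{(0,0,z):z\in K\}$ and the other elements of $\OO$ are
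\[
\big\{\big(x,\,xy,\,\Phi(xy_1^2,xy_1y_2,xy_2^2)\big):x\in K\big\},\qquad y=(y_1,y_2)\in K^2.
\]
\end{theorem}

We use this theorem only for the converse direction of Theorem \ref{OneElement}(1). There are also several results stating that an egg with enough good elements is elementary \cite{lavrauw,paynethas,rottey}. Our proofs do not depend on them.

\subsection{Results on triangles in perspective}

For $n=1$ and $q$ odd, every triple is in perspective. This is Segre's lemma of tangents \cite{segre}, the main step in his proof that the ovals of PG($2,q$), $q$ odd, are conics. For $n=1$ and $q$ even, the tangent lines to an oval are concurrent, so every triple has a nucleus. By field reduction, both statements carry over to elementary eggs.

Thas \cite{thas2011} developed Segre's approach for generalised ovals of PG($3n-1,q$), $q$ odd, and used triples in perspective to characterise the classical ones. He recently posed the corresponding problem for eggs, where he calls the perspectivity \emph{condition \textnormal{(P)}}.

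\begin{problem}[\cite{thas2026}]\label{ProblemThas}
Suppose that every triple of an egg $\OO$ is in perspective. Is $q$ odd and $\OO$ classical?
\end{problem}

We read the problem with $\eta_1,\eta_2,\eta_3$ forming a triangle, as in Definition \ref{DefPerspective}. Some such convention is needed. If a triple has a nucleus, the spaces $\langle\xi_i,\eta_i\rangle$ trivially share an $(n-1)$-space, so otherwise any elementary egg with $q$ even would be a counterexample. We will treat triples with a nucleus alongside triples in perspective. We do not consider the intermediate situation, in which the $\eta_i$ meet without being equal, or eggs for which the hypothesis mixes both kinds of triples.

\subsection{Auxiliary results}

For odd $q$, let $\chi$ be the quadratic character of $K$.

\begin{theorem}[Carlitz \cite{carlitz}]\label{Carlitz}
Let $q$ be odd and let $\lambda$ be a permutation of $K$ fixing $0$ and $1$. If $\chi(\lambda(a)-\lambda(b))=\chi(a-b)$ for all $a,b\in K$, then $\lambda$ is a field automorphism.
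\end{theorem}

\begin{theorem}[Blokhuis \cite{blokhuis}]\label{Blokhuis}
Let $q$ be odd and let $S$ be a set of $q^n$ elements of $\FF_{q^{2n}}$ containing $0$ and $1$. If all differences of elements of $S$ are squares, then $S$ is the subfield of order $q^n$.
\end{theorem}

\begin{theorem}[{\cite[3.4.1]{paynethas}}]\label{NoOvoid}
If PG($3,q^n$) contains $q^{2n}+1$ points that are pairwise non-orthogonal for a non-degenerate alternating form, then $q$ is even.
\end{theorem}

\begin{theorem}[{\cite[Chapter I]{involutions}}]\label{Involutions}
Let $Y$ be a finite-dimensional vector space over a field $F$, and let $a\mapsto a^*$ be an anti-automorphism of $\End_F(Y)$ whose square is the identity. Write $c\mapsto\overline c$ for its restriction to $F$. Then there is a non-degenerate sesquilinear form $b\colon Y\times Y\to F$, $F$-linear in its second argument, such that $b(y',y)=\pm\overline{b(y,y')}$ for a fixed sign and $b(ay,y')=b(y,a^*y')$.
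\end{theorem}

\section{The main theorem}

From now on, $\OO$ is an egg of PG($4n-1,q$), and $\xi_\infty$ and $\xi_0$ are two distinct elements of $\OO$. We index the elements of $\OO\setminus\{\xi_\infty\}$ by a set $I$ of size $q^{2n}$ that contains $0$.

\subsection{Preliminaries}

Put $X=\xi_0$, $Y=\tau_0\cap\tau_\infty$ and $Z=\xi_\infty$. These have dimensions $n$, $2n$ and $n$, and
\[
V=X\oplus Y\oplus Z,\qquad\tau_0=X\oplus Y,\qquad\tau_\infty=Y\oplus Z.
\]
For $i\in I$, the space $\xi_i$ is a complement of $\tau_\infty$ and $\tau_i$ is a complement of $\xi_\infty$. Hence
\begin{equation}\label{Coordinates}
\xi_i=\{(x,M_ix,N_ix):x\in X\},\qquad\tau_i=\{(x,y,z):z=L_iy-N_i'x\}
\end{equation}
for linear maps $M_i\colon X\to Y$, $L_i\colon Y\to Z$ and $N_i,N_i'\colon X\to Z$, all of which are zero for $i=0$. For $i,j\in I$, define
\[
B_{ij}=N_j-L_iM_j+N_i'.
\]

\begin{lemma}\label{Basic}
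Let $i,j\in I$ be distinct.
\begin{enumerate}
\item[\textnormal{(1)}] $B_{ii}=0$, and $B_{ij}$ is invertible.
\item[\textnormal{(2)}] $M_i-M_j$ is injective. Consequently, for every non-zero $x\in X$, the map $k\mapsto M_kx$ is a bijection from $I$ to $Y$.
\item[\textnormal{(3)}] $L_i-L_j$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel of $B_{ij}$ corresponds to $\tau_i\cap\xi_j$, which gives (1). The spaces $\xi_\infty,\xi_i,\xi_j$ are independent and $|I|=|Y|$, which gives (2). The kernel of $L_i-L_j$ corresponds to $\tau_\infty\cap\tau_i\cap\tau_j$, so it has dimension $n$ by Theorem \ref{TranslationDual}. This gives (3).
\end{proof}

As in Segre's argument, perspectivity can be expressed by a product of six factors. For distinct $i,j\in I\cup\{\infty\}$, let $\pi_{ij}\colon\xi_j\to V/\tau_i$ be the natural isomorphism. For distinct $i,j,k$, define the linear map
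\[
\omega_{ijk}=\pi_{ji}^{-1}\,\pi_{jk}\,\pi_{ik}^{-1}\,\pi_{ij}\,\pi_{kj}^{-1}\,\pi_{ki}\colon\xi_i\to\xi_i.
\]
It does not depend on the choice of $\xi_\infty$ and $\xi_0$. To compute it, identify $V/\tau_\infty$ and each $\xi_i$, $i\in I$, with $X$ by means of the first coordinate, and identify $V/\tau_i$ with $Z$ by means of $z-L_iy+N_i'x$. Then
\begin{equation}\label{PiInCoordinates}
\pi_{ij}=B_{ij},\qquad\pi_{\infty i}=1,\qquad\pi_{i\infty}=1\qquad(i,j\in I,\ i\neq j).
\end{equation}

\begin{lemma}\label{Criterion}
A triple $\{\xi_i,\xi_j,\xi_k\}$ is in perspective if and only if $q$ is odd and $\omega_{ijk}=1$. It has a nucleus if and only if $\omega_{ijk}=-1$.
\end{lemma}
\begin{proof}
We may choose coordinates with $k=\infty$, so that $\omega_{ijk}=B_{ji}^{-1}B_{ij}$ by \eqref{PiInCoordinates}. Put $M=M_j-M_i$ and $L=L_j-L_i$, and apply the linear bijection
\[
(x,y,z)\mapsto(x,\;y-M_ix,\;z-L_iy+N_i'x).
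\]
It fixes $\xi_\infty$ and $\tau_\infty$, and turns the other four spaces into
\[
\xi_i=X,\quad\tau_i=X\oplus Y,\quad\xi_j=\{(x,Mx,B_{ij}x):x\in X\},\quad\tau_j\colon z=Ly-B_{ji}x.
\]
Put $S=LM$. As $\xi_j\subseteq\tau_j$, we have $S=B_{ij}+B_{ji}$. The span $\Theta$ of the triple consists of the vectors $[x,u,z]:=(x,Mu,z)$ with $x,u\in X$ and $z\in Z$. With $u$ running through $X$, we find
\[
\eta_j=\{[0,u,0]\},\qquad\eta_i=\{[0,u,Su]\},\qquad\eta_\infty=\{[B_{ji}^{-1}Su,u,0]\}.
\]
These three spaces coincide if and only if $S=0$, which proves the second statement. They are pairwise disjoint if and only if $S$ is invertible. Inside $\Theta$, the three joins have equations
\[
\langle\xi_i,\eta_i\rangle\colon z=Su,\qquad\langle\xi_j,\eta_j\rangle\colon z=B_{ij}x,\qquad\langle\xi_\infty,\eta_\infty\rangle\colon Su=B_{ji}x.
\]
If $S$ is invertible, their intersection is isomorphic to $\ker(B_{ij}-B_{ji})$. So the triple is in perspective if and only if $B_{ij}=B_{ji}$ and $S=2B_{ij}$ is invertible.
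\end{proof}

\begin{lemma}\label{Duality}
In the coordinates $V^*=Z^*\oplus Y^*\oplus X^*$, the maps $M_i$ and $B_{ij}$ belonging to $\OO^*$ are $-L_i^\top$ and $B_{ji}^\top$. A triple of $\OO$ is in perspective, or has a nucleus, if and only if the same holds for the corresponding triple of $\OO^*$.
\end{lemma}
\begin{proof}
The annihilator of $\tau_i$ is $\{(\zeta,-L_i^\top\zeta,(N_i')^\top\zeta):\zeta\in Z^*\}$, and the annihilator of $\xi_i$ is $\{(\zeta,\upsilon,\alpha):\alpha=-M_i^\top\upsilon-N_i^\top\zeta\}$. Comparing with \eqref{Coordinates} gives the first statement. Any element can play the role of $\xi_\infty$, so the second statement follows from Lemma \ref{Criterion}.
\end{proof}

We are ready to state our results. The first concerns the triples containing one fixed element.

\begin{theorem}\label{OneElement}
Let $\OO$ be an egg of PG($4n-1,q$), and let $\xi\in\OO$ have tangent space $\tau$.
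\begin{enumerate}
\item[\textnormal{(1)}] All triples containing $\xi$ are in perspective if and only if $q$ is odd and at least one of the following holds: $\OO$ is good at $\xi$, or $\OO^*$ is good at $\tau$.
\item[\textnormal{(2)}] If all triples containing $\xi$ have a nucleus, then $q$ is even, $\OO$ is good at $\xi$ and $\OO^*$ is good at $\tau$.
\end{enumerate}
\end{theorem}

The main theorem adds a second fixed element. Since there are non-classical good eggs in odd characteristic, one element would not be enough for its first part.

\begin{theorem}\label{TwoElements}
Let $\OO$ be an egg of PG($4n-1,q$), and let $\xi,\xi'\in\OO$ be distinct.
\begin{enumerate}
\item[\textnormal{(1)}] If all triples containing $\xi$ or $\xi'$ are in perspective, then $q$ is odd and $\OO$ is classical.
\item[\textnormal{(2)}] If all triples containing $\xi$ or $\xi'$ have a nucleus, then $q$ is even and $\OO$ is elementary.
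\end{enumerate}
\end{theorem}

In particular, Problem \ref{ProblemThas} has an affirmative answer.

\begin{corollary}
All triples of an egg $\OO$ are in perspective if and only if $q$ is odd and $\OO$ is classical. All triples have a nucleus if and only if $q$ is even and $\OO$ is elementary.
\end{corollary}
\begin{proof}
One direction is Theorem \ref{TwoElements}. The other follows by field reduction from the case $n=1$.
\end{proof}

\subsection{The proof}

Up to and including Proposition \ref{Summary}, we assume that we are in one of the following two cases.
\begin{itemize}
\item \emph{The perspective case:} all triples containing $\xi_\infty$ are in perspective. Then $q$ is odd, and we put $\varepsilon=1$.
\item \emph{The nucleus case:} all triples containing $\xi_\infty$ have a nucleus. Then we put $\varepsilon=-1$.
\end{itemize}
By Lemma \ref{Criterion}, in both cases
\begin{equation}\label{Symmetry}
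B_{ij}=\varepsilon B_{ji}\qquad\textnormal{for all }i,j\in I.
\end{equation}

\subsubsection{From the egg to a bilinear map}

We first show that \eqref{Symmetry} turns the index set $I$ into a vector space.

\begin{lemma}\label{Linearity}
For all $i,j\in I$, we have $N_i'=\varepsilon N_i$, $L_iM_i=(1+\varepsilon)N_i$ and $L_iM_j=\varepsilon L_jM_i$. Moreover, the pairs $(M_i,L_i)$, $i\in I$, form a vector space over $\FF_q$.
\end{lemma}
\begin{proof}
The first identity is $B_{i0}=\varepsilon B_{0i}$. The second now follows from $B_{ii}=0$, and the third from \eqref{Symmetry}.

Let $E$ be the span of the pairs $(M_i,L_i)$. By linearity,
\begin{equation}\label{Commuting}
LM_j=\varepsilon L_jM\qquad\textnormal{for all }(M,L)\in E\textnormal{ and }j\in I.
\end{equation}
Fix a non-zero $x\in X$, and suppose that $(M,L)\in E$ satisfies $Mx=0$. Then $LM_jx=0$ for all $j$. The vectors $M_jx$ exhaust $Y$, so $L=0$. Now \eqref{Commuting} gives $L_jM=0$ for all $j$.

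Take $y$ in the image of $M$, and write $y=M_kx$ with $k\in I$. Then $L_kM_jx=\varepsilon L_jy=0$ for all $j$, so $L_k=0$. By Lemma \ref{Basic}(3), $k=0$ and hence $y=0$. Thus $M=0$ as well.

The linear map $E\to Y\colon(M,L)\mapsto Mx$ is therefore injective, and $|E|\leqslant q^{2n}$. As the $q^{2n}$ pairs $(M_i,L_i)$ are distinct, they fill $E$.
\end{proof}

Fix a non-zero $x_0\in X$, and identify $I$ with $Y$ by means of $i\mapsto M_ix_0$. By Lemma \ref{Linearity}, $M_y$ and $L_y$ depend linearly on $y\in Y$. We can therefore define a bilinear map $\beta\colon Y\times Y\to Z$ and linear maps $R_x\colon Y\to Y$ by
\[
\beta(y,y')=L_yy',\qquad R_xy=M_yx.
\]
Put $\cR=\{R_x:x\in X\}$.

\begin{lemma}\label{Beta}
The following statements hold.
\begin{enumerate}
\item[\textnormal{(1)}] $\cR$ is an $n$-dimensional subspace of $\End(Y)$. It contains $R_{x_0}=1$, and its non-zero elements are invertible.
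\item[\textnormal{(2)}] $\beta(y,y')=\varepsilon\beta(y',y)$ and $\beta(R_xy,y')=\beta(y,R_xy')$.
\item[\textnormal{(3)}] If $y\neq0$, then $\beta(y,\cdot)\colon Y\to Z$ is surjective.
\item[\textnormal{(4)}] In the perspective case, $\beta(y,R_xy)=2N_yx$, and this is non-zero if $x\neq0$ and $y\neq0$.
\item[\textnormal{(5)}] In the nucleus case, $\ker\beta(y,\cdot)=\cR y$ for all $y\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statements (1) and (3) follow from Lemma \ref{Basic}. Lemma \ref{Linearity} gives $\beta(y,R_xy')=\varepsilon\beta(y',R_xy)$. For $x=x_0$ this is the first identity of (2), and the second identity follows. The same lemma gives $\beta(y,R_xy)=(1+\varepsilon)N_yx$. As $N_y=B_{0y}$ is invertible for $y\neq0$, we obtain (4). In the nucleus case we obtain $\cR y\subseteq\ker\beta(y,\cdot)$, and both spaces have dimension $n$.
\end{proof}

\subsubsection{The algebra generated by $\boldsymbol{\cR}$}

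Let $\cA$ be the subalgebra of $\End(Y)$ generated by $\cR$. We study $\beta$ through the adjoints of the elements of $\cA$. This is a well-known technique for bilinear maps, used for instance by Wilson \cite{wilson} for $p$-groups.

By Lemma \ref{Beta}(2), every $a\in\cA$ has an adjoint $a^*\in\cA$ satisfying
\[
\beta(ay,y')=\beta(y,a^*y').
\]
It is obtained by writing $a$ as a sum of products of elements of $\cR$ and reversing each product, and it is unique by Lemma \ref{Beta}(2) and (3). So $*$ is a linear anti-automorphism of $\cA$ whose square is the identity, and it fixes every element of $\cR$.

The non-zero elements of $\cR$ act invertibly on every submodule and every quotient of the $\cA$-module $Y$. A non-zero submodule or quotient thus has dimension at least $n$. Hence either $Y$ is irreducible, or it has a submodule $Y_0$ of dimension $n$. In the latter situation, $Y_0=\cR y$ for every non-zero $y\in Y_0$.

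\begin{definition}
We call $\OO$ \emph{standard} if there are linear identifications $X=K$ and $Y=K^2$ under which the maps $M_i$ are precisely the maps $x\mapsto xy$, $y\in K^2$. We use the same term for $\OO^*$, with the coordinates of Lemma \ref{Duality}.
\end{definition}

If $\cR$ is a field, then $Y$ is a $2$-dimensional vector space over $\cR$, and $\OO$ is standard.

\begin{lemma}\label{Irreducible}
If $Y$ is irreducible, then we are in the perspective case and $\OO^*$ is standard.
\end{lemma}
\begin{proof}
By Schur's lemma and Wedderburn's theorems, $F=\End_\cA(Y)$ is a field containing $\FF_q$, and $\cA=\End_F(Y)$. Let $b$ be a form as in Theorem \ref{Involutions}, and choose $w,w'\in Y$ with $b(w,w')=1$.

Given $y'\in Y$, consider the element $a\colon v\mapsto b(w,v)y'$ of $\cA$. Then $aw'=y'$, and computing the adjoint with respect to $b$ gives $a^*y=\overline{b(y,y')}\,w$. It follows that
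\[
\beta(y,y')=\beta(y,aw')=\beta(a^*y,w')=\varphi\big(b(y,y')\big),\qquad\textnormal{where }\varphi(c)=\beta(\overline c\,w,w').
\]
The linear map $\varphi\colon F\to Z$ is surjective by Lemma \ref{Beta}(3). Hence $|F|\geqslant q^n$, and $\dim_FY\leqslant2$.

\bigskip
\underline{Case $1$: $\dim_FY=1$.}

Here $\cA=F$ has order $q^{2n}$. The set $\cR$ generates $F$ and is fixed by $*$, so $*$ is the identity. Identifying $Y$ with $F$ and rescaling $\varphi$, we may write $\beta(y,y')=\varphi(yy')$.

In the nucleus case, $\varphi$ vanishes on all squares. Every element of a finite field is a sum of two squares, so $\varphi=0$, which is absurd.

In the perspective case, $\varphi(ry^2)\neq0$ for all non-zero $r\in\cR$ and $y\in F$. As $1\in\cR$ and $\varphi$ is not injective, $\cR$ contains no non-square. By Theorem \ref{Blokhuis}, $\cR$ is the subfield of order $q^n$, which does not generate $F$. So Case $1$ does not occur.

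\bigskip
\underline{Case $2$: $\dim_FY=2$.}

Now $F=K$ and $\varphi$ is bijective, so we may assume that $Z=K$ and $\beta=b$.

In the nucleus case, $b$ is alternating, and $b(y,R_xy)=0$ gives $R_xy\in Ky$ for all $y$. Then $\cR$ consists of scalars and does not generate $\End_K(Y)$.

We are thus in the perspective case, where $b$ is symmetric and hence $K$-bilinear. Let $\Tr\colon K\to\FF_q$ be the trace. Identify $\zeta\in K$ with the element $z\mapsto\Tr(\zeta z)$ of $Z^*$, and $v\in Y$ with the element $-\Tr(b(v,\cdot))$ of $Y^*$. Then $-L_y^\top\zeta=\zeta y$. By Lemma \ref{Duality}, $\OO^*$ is standard.
\end{proof}

\begin{lemma}\label{FieldOnSubmodule}
Let $Y_0$ be a submodule of $Y$ of dimension $n$. Then the restrictions $\cA_{|Y_0}$ and $\cR_{|Y_0}$ are equal, and they form a field of order $q^n$.
\end{lemma}
\begin{proof}
Suppose that $ay=0$ for some $a\in\cA$ and some non-zero $y\in Y_0$. Then $\beta(y,a^*w)=0$ for all $w\in Y$. We claim that $au=0$ for every $u\in Y_0$.

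In the perspective case, $\beta(y,\cdot)$ is injective on $Y_0=\cR y$ by Lemma \ref{Beta}(4). Hence $a^*$ vanishes on $Y_0$. Then $\beta(au,au)=\beta(u,a^*au)=0$, and $au=0$.

In the nucleus case, Lemma \ref{Beta}(5) gives $a^*Y\subseteq Y_0$ and $\beta(Y_0,Y_0)=0$. Then $\beta(au,w)=\beta(u,a^*w)=0$ for all $w\in Y$, and again $au=0$.

So $\cA_{|Y_0}$ is a finite division ring, and evaluation at $y$ embeds it in $Y_0$. It is therefore a field with at most $q^n$ elements. It contains the $q^n$ elements of $\cR_{|Y_0}$.
\end{proof}

\begin{lemma}\label{ReduciblePerspective}
In the perspective case, if $Y$ is reducible, then $\OO$ is standard.
\end{lemma}
\begin{proof}
If $a^*a=0$, then $\beta(ay,ay)=0$ for all $y$, so $a=0$. The radical of $\cA$ is nilpotent and invariant under $*$. If it were non-zero, every element $a$ of its last non-zero power would satisfy $a^*a=0$. Hence $\cA$ is semisimple, and $Y=Y_1\oplus Y_2$ for two submodules of dimension $n$.

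By Lemma \ref{FieldOnSubmodule}, we can identify each of $X$, $Y_1$ and $Y_2$ with $K$ in such a way that
\[
R_x(u,v)=(xu,\lambda(x)v),
\]
where $\lambda$ is a linear permutation of $K$ with $\lambda(1)=1$. If $\lambda$ is a field automorphism, then $\cR$ is a field and we are done. Assume that it is not.

Then $R_xR_{x'}-R_{xx'}$ is non-zero for some $x,x'$, and multiplying it by a suitable element of $\cR$ shows that $\cA$ contains the projection $(u,v)\mapsto(0,v)$. Since $\cA$ is commutative, $*$ is the identity. Hence $\beta(Y_1,Y_2)=0$, and
\[
\beta\big((u,v),(u',v')\big)=\varphi_1(uu')+\varphi_2(vv')
\]
for linear maps $\varphi_1,\varphi_2\colon K\to Z$. These are bijective by Lemma \ref{Beta}(4). Put $\varphi=-\varphi_1^{-1}\varphi_2$. The same lemma shows that $\varphi(v^2\lambda(x))\neq u^2x$ for all $u$ and all non-zero $x,v$. In other words,
\[
\chi\big(\varphi(v^2\lambda(x))\big)=-\chi(x)\qquad\textnormal{for all non-zero }x,v\in K.
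\]
Taking $x=v=1$ gives $\chi(\varphi(1))=-1$. If $\lambda(x)$ is a non-zero square, we can take $v^2=\lambda(x)^{-1}$ and find that $x$ is a square. As $\lambda$ is a permutation, it preserves $\chi$. Since $\lambda$ is also additive, Theorem \ref{Carlitz} shows that it is a field automorphism, contrary to our assumption.
\end{proof}

\begin{lemma}\label{ReducibleNucleus}
In the nucleus case, $\OO$ is standard and $q$ is even.
\end{lemma}
\begin{proof}
By Lemma \ref{Irreducible}, $Y$ has a submodule $Y_0$ of dimension $n$. By Lemma \ref{FieldOnSubmodule}, we can identify $X$ and $Y_0$ with $K$ in such a way that $R_xu=xu$ for $u\in Y_0$. Fix $w\in Y\setminus Y_0$. Then $Y=Y_0\oplus\cR w$.

For every non-zero $u\in Y_0$, the kernel of $\beta(u,\cdot)$ is $Y_0$. Hence $u\mapsto\beta(u,w)$ is a bijection from $Y_0$ to $Z$, and we use it to identify $Z$ with $K$. Then
\begin{equation}\label{MixedTerm}
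\beta(u,R_vw)=uv\qquad(u\in Y_0,\ v\in K).
\end{equation}
Define $\gamma(v,x)=\beta(R_vw,R_xw)$. We will show that $\gamma=0$.

Put $d=R_xR_vw-R_{xv}w$. For all $u\in Y_0$ we have $\beta(u,d)=\beta(vxu,w)-\beta(xvu,w)=0$, so $d\in Y_0$. Lemma \ref{Beta}(5) gives $\beta(R_{xv}w,w)=0$, and therefore
\[
d=\beta(d,w)=\beta(R_xR_vw,w)=\gamma(v,x).
\]
Using Lemma \ref{Beta}(5) once more, together with \eqref{MixedTerm}, we get
\[
0=\beta(R_vw,R_xR_vw)=\beta(R_vw,R_{xv}w+d)=\gamma(v,xv)-v\gamma(v,x).
\]
Write $\gamma(v,x)=\sum_{j=0}^{n-1}g_j(v)x^{q^j}$, with linear maps $g_j\colon K\to K$. Comparing coefficients yields $g_j(v)(v^{q^j}-v)=0$ for all $j$ and $v$. For $j\neq0$, the map $g_j$ thus vanishes outside a proper subfield of $K$. The complement of a proper subfield spans $K$, so $g_j=0$. Finally, $g_0(v)=\gamma(v,1)=\beta(R_vw,w)=0$.

So $\gamma=0$, and $R_xR_vw=R_{xv}w$. Identify $u+R_vw$ with $(u,v)\in K^2$. Then
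\[
R_x(u,v)=(xu,xv)\qquad\textnormal{and}\qquad\beta\big((u,v),(u',v')\big)=uv'-u'v.
\]
In particular, $\OO$ is standard.

Consider the non-degenerate alternating form $xz'-x'z-\beta(y,y')$ on the $K$-space $K\times K^2\times K$. On the vectors $(1,y,N_y(1))$ and $(1,y',N_{y'}(1))$, with $y\neq y'$, it takes the value
\[
N_{y'}(1)-N_y(1)-\beta(y,y')=B_{yy'}(1)\neq0.
\]
None of these vectors is orthogonal to $(0,0,1)$. We have found $q^{2n}+1$ pairwise non-orthogonal points of PG($3,q^n$), so $q$ is even by Theorem \ref{NoOvoid}.
\end{proof}

Lemmata \ref{Irreducible}, \ref{ReduciblePerspective} and \ref{ReducibleNucleus} add up to the following.

\begin{proposition}\label{Summary}
In the perspective case, $q$ is odd and at least one of $\OO$ and $\OO^*$ is standard. In the nucleus case, $q$ is even and $\OO$ is standard.\qed
\end{proposition}

\subsubsection{One fixed element}

\begin{proof}[Proof of Theorem \ref{OneElement}]
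Take $\xi_\infty=\xi$. Suppose that $\OO$ is standard, and index its elements so that $M_yx=xy$. Modulo $\xi_\infty$, the element $\xi_y$ is the $K$-span of $(1,y)\in K^3$. So $\langle\xi_\infty,\xi_y,\xi_{y'}\rangle$ contains $\xi_{y''}$ if and only if $y''$ lies on the affine $K$-line through $y$ and $y'$. Hence $\OO$ is good at $\xi$. Likewise, if $\OO^*$ is standard, it is good at $\tau$. Proposition \ref{Summary} now gives the `only if' part of (1). Applied to both $\OO$ and $\OO^*$, which Lemma \ref{Duality} allows, it gives (2).

For the `if' part of (1), let $q$ be odd. By Lemma \ref{Duality}, we may assume that $\OO$ is good at $\xi$. In the coordinates of Theorem \ref{GoodEggs}, put
\[
N_yx=\Phi(xy_1^2,xy_1y_2,xy_2^2),\qquad L_yw=\Phi(2y_1w_1,\,y_1w_2+y_2w_1,\,2y_2w_2).
\]
If $N_yx=0$ with $x\neq0$ and $y\neq0$, then $(x,xy,0)+(x,-xy,0)=2(x,0,0)$ is a dependency between three elements of $\OO$. So $N_y$ is invertible for $y\neq0$. Moreover,
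\[
N_{y'}x-L_y(xy')+N_yx=N_{y'-y}x.
\]
Hence $\{(x,w,z):z=L_yw-N_yx\}$ is the tangent space at $\xi_y$, and $B_{yy'}=N_{y'-y}=B_{y'y}$. By Lemma \ref{Criterion}, all triples containing $\xi$ are in perspective.
\end{proof}

\subsubsection{Adding a second element}

It remains to use the triples containing $\xi_0$.

\begin{proof}[Proof of Theorem \ref{TwoElements}]
Take $\xi_\infty=\xi$ and $\xi_0=\xi'$.

\bigskip
\underline{Part (1): the triples are in perspective.}

By Lemma \ref{Criterion}, $q$ is odd. The hypothesis passes to $\OO^*$ by Lemma \ref{Duality}. The translation dual of a classical egg is classical, because the tangent planes to an elliptic quadric form an elliptic quadric in the dual space. So, by Proposition \ref{Summary}, we may assume that $\OO$ is standard.

Choose $x_0=1$. Then $R_x$ is multiplication by $x\in K$, and Lemmata \ref{Linearity} and \ref{Beta} give
\[
\beta(xy,y')=\beta(y,xy'),\qquad N_yx=N_y'x=\tfrac12\beta(y,xy),\qquad B_{yy'}=N_{y-y'}.
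\]
For $a,b\in Y$, define $P_{a,b}\colon X\to Z$ by $P_{a,b}x=\beta(a,xb)$, so that $N_{a\pm b}=N_a\pm P_{a,b}+N_b$.

Let $a$ and $b$ be distinct and non-zero. The triple $\{\xi_a,\xi_b,\xi_0\}$ is in perspective, so by \eqref{PiInCoordinates} and Lemma \ref{Criterion},
\[
1=\omega_{ab0}=N_{a-b}^{-1}\,N_b\,N_a^{-1}\,N_{a-b}\,N_b^{-1}\,N_a.
\]
This says that $N_a^{-1}N_{a-b}N_b^{-1}=N_b^{-1}N_{a-b}N_a^{-1}$. Expanding $N_{a-b}$, we obtain
\begin{equation}\label{Polarised}
N_a^{-1}P_{a,b}N_b^{-1}=N_b^{-1}P_{a,b}N_a^{-1}.
\end{equation}

Fix a $K$-basis $a,b$ of $Y$. Since $P_{a,a+b}=2N_a+P_{a,b}$, we may assume that $P=P_{a,b}$ is non-zero. Identify $Z$ with $K$ in such a way that $N_a=1$, and put $C=N_b^{-1}$. For non-zero $t\in K$, we have $N_{ta}x=t^2x$ and $P_{ta,b}x=P(tx)$. Equation \eqref{Polarised} for the pair $(ta,b)$, evaluated at $tx$, becomes
\[
P\big(t\,C(tx)\big)=t^2\,C\big(P(x)\big).
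\]
This holds for all $t,x\in K$, the case $t=0$ being trivial. Write
\[
P(x)=\sum_{i=0}^{n-1}p_ix^{q^i},\qquad C(x)=\sum_{j=0}^{n-1}c_jx^{q^j},\qquad C\big(P(x)\big)=\sum_{k=0}^{n-1}d_kx^{q^k}.
\]
Comparing the coefficients of $x^{q^k}$, with indices modulo $n$, gives
\[
\sum_{i=0}^{n-1}p_i\,c_{k-i}^{q^i}\,t^{q^i+q^k}=d_kt^2\qquad\textnormal{for all }t\in K.
\]
As $q\geqslant3$, all exponents of $t$ are smaller than $q^n$, so this is an identity of polynomials. The exponents on the left are distinct, and $q^i+q^k=2$ only if $i=k=0$. Hence $p_ic_j=0$ unless $i=j=0$. Since neither $P$ nor $C$ is zero, $P(x)=p_0x$ and $C(x)=c_0x$. Therefore
\[
N_{ua+vb}\,x=f(u,v)\,x,\qquad\textnormal{where }f(u,v)=u^2+p_0uv+c_0^{-1}v^2.
\]
The form $f$ is anisotropic, because $N_y$ is invertible for $y\neq0$. So the elements of $\OO$ are the points $(1,u,v,f(u,v))$ and $(0,0,0,1)$ of an elliptic quadric of PG($3,q^n$).

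\bigskip
\underline{Part (2): the triples have a nucleus.}

By Proposition \ref{Summary}, $q$ is even, and we may assume that $X=K$, $Y=K^2$ and $M_yx=xy$.

Now interchange the roles of $\xi_0$ and $\xi_\infty$. This leaves $Y$ unchanged and, for $y\neq0$, replaces $M_y$ by $M_yN_y^{-1}\colon Z\to Y$. Proposition \ref{Summary} provides a field $K'\subseteq\End(Y)$ of order $q^n$ and an identification $Z=K'$ such that, for every $y\neq0$, there is a $\tilde y\in Y$ with
\begin{equation}\label{SecondField}
M_yN_y^{-1}z=z\tilde y\qquad\textnormal{for all }z\in K'.
\end{equation}
Taking images, we get $Ky=K'\tilde y$. So every element of $K'$ is an additive map of $K^2$ that preserves each $1$-dimensional $K$-subspace. Such a map is multiplication by a scalar, as one sees by applying it to $y$, $y'$ and $y+y'$ for $K$-independent $y$ and $y'$. Hence $K'=K$.

Write $\tilde y=c_yy$ with $c_y\in K$. Then \eqref{SecondField} gives $N_y^{-1}z=c_yz$. All maps $M_y$ and $N_y$ are thus $K$-linear, so every element of $\OO$ is a $K$-subspace of $V=K\times K^2\times K$. This means that $\OO$ is elementary.
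\end{proof}

\end{document}
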